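# The wild Jacquet–Langlands correspondence by counting fixed points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bushnell and Henniart described the Jacquet–Langlands correspondence explicitly for totally ramified cuspidal representations of parametric degree $n$, when $n$ is a power of an odd residual characteristic. We give a short proof of their theorem. The two groups are compared by counting Galois-fixed points in conjugation orbits in a finite ring. The same argument gives a description valid for every $n$ and in residual characteristic two.

**1.** Throughout, $F$ is a non-Archimedean local field whose residue field $\Bbbk_F$ has characteristic $p$ and order $q$. We fix central simple $F$-algebras $A\cong \mathrm M_m(D)$ and $B\cong \mathrm M_{m'}(D')$ of dimension $n^2>1$, with $D$, $D'$ division algebras, and put $G=A^\times$, $H=B^\times$. The Jacquet–Langlands correspondence $T$ of [7], [1] satisfies
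$$\operatorname{tr}T\pi(h)=\epsilon\operatorname{tr}\pi(g),\qquad \epsilon=(-1)^{m-m'},\tag{JL}$$
whenever $g\in G$ and $h\in H$ have the same separable irreducible reduced characteristic polynomial. If $n$ is odd, then $\epsilon=1$.

Let $\mathscr A^{\rm tr}(G)$ be the set of classes of irreducible cuspidal representations of $G$ that have parametric degree $n$ and are fixed by no non-trivial unramified twist. Since $T$ respects twists and parametric degree ([4] 2.8), it maps $\mathscr A^{\rm tr}(G)$ onto $\mathscr A^{\rm tr}(H)$.

For $n=p^r$ and $p\ne2$, Bushnell and Henniart [5] induce each element of $\mathscr A^{\rm tr}(G)$ from a character $\xi\odot\theta$. Here $\theta$ is a simple character and $\xi$ is a character of a field attached to $\theta$. They carry such characters to $H$ through an unramified splitting field, and prove that this *parametric transfer* is $T$. We give a new proof of that result, which is 6.1 and 6.2 of [5] and appears here as 5.1–5.3.

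**2.** The case of $\mathrm{GL}_n(F)$ and a division algebra goes back to [3]. Imai and Tsushima [9] treated simple cuspidal representations by computing characters, in particular at prime elements. Sécherre and Stevens [14] and Dotto [8] determined $T$ on all inertial classes. That leaves open an unramified twist, which the theorem of [5] determines. We use none of these results on $T$.

The proof in [5] works over the completed maximal unramified extension of $F$. It builds models of the inner forms there, proves two statements of Lang type, and constructs a second transfer that must be compared with the first. It then matches two induced character formulas term by term. Finally it passes through a division algebra to show that the values so obtained determine a representation.

**3.** We replace all of those steps by one average. Let $\varpi$ be a prime element common to $A$ and $B$, and let $Q$ be a suitable pro-$p$ group over a finite unramified splitting field. Each $Q$-orbit in $\varpi Q$ has, at every finite level, as many points in $A$ as in $B$ (section 3). Averaging (JL) against a character $\vartheta$ of $Q$ shows that $\varpi$ has the same trace, up to $\epsilon$, on the $\vartheta$-eigenspaces of $\pi$ and $T\pi$ (section 4). For the group $Q$ that occurs in the theorem, these spaces are lines, and the theorem follows.

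Two ideas are borrowed. Sections 4 and 5 of [5] rest on the fact that the two Galois actions differ by an element of the field generated by $\varpi$, and that another prime element may replace $\varpi$. We use the same fact in 3.3. The count in 3.2 is an elementary counterpart of Rosenlicht's theorem that homogeneous spaces of split unipotent groups are affine spaces [10].

Sections 1 and 2 set up the objects in the statement, which are those of [3] and [5]. We quote the general theory of simple characters, together with the constructions in the split group that [5] also takes from [3]. No result of [5] is assumed.

## 1. Inducing characters

Fix minimal hereditary orders $\mathfrak a$ in $A$ and $\mathfrak b$ in $B$. Let $\mathfrak p$ be the radical of $\mathfrak a$ and $\mathbf K_{\mathfrak a}$ its normalizer in $G$. Let $K/F$ be unramified of finite degree $N$ divisible by $n$. A subscript $K$ marks objects over $K$. Thus $A_K\cong\mathrm M_n(K)$, and $\mathfrak a_K=\mathfrak a\otimes\mathfrak o_K$ is a minimal hereditary order in it.

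Fix a character $\psi$ of $F$, trivial on $\mathfrak p_F$ but not on $\mathfrak o_F$, and extend it to a character of $K$ trivial on $\mathfrak p_K$. Put $\psi_c(1+x)=\psi(\operatorname{tr}_A cx)$, where $\operatorname{tr}_A$ is the reduced trace. If $\vartheta$ is a character of a compact open subgroup, $\pi^\vartheta$ denotes the $\vartheta$-eigenspace of $\pi$.

**1.1.** Let $[\mathfrak a,l,0,\beta]$ be a simple stratum with $E=F[\beta]$ totally ramified of degree $n$, and let $\varpi$ be a prime element of $E$. The stratum determines lattices $\mathfrak H^k\subset\mathfrak J^k\subset\mathfrak p^k$ and groups $H^k=1+\mathfrak H^k$, $J^k=1+\mathfrak J^k$, for $k\ge1$. It also determines a set $\mathscr C(\beta)$ of simple characters of $H^1$. We use the following facts.

**(1.1.1)** The lattices are stable under conjugation by $E^\times$, and $\mathfrak p_E+\mathfrak J^1\mathfrak J^1\subset\mathfrak H^1$. Their formation commutes with extension of scalars to $K$, and restriction maps $\mathscr C_K(\beta)$ onto $\mathscr C(\beta)$. ([6] 3.1; [11] §3.)

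**(1.1.2)** The group $\mathbf J=E^\times J^1$ normalizes each $\theta\in\mathscr C(\beta)$ and is its full intertwining set in $G$. ([11] 3.50.)

**(1.1.3)** The formula $\langle x,y\rangle=\operatorname{tr}_A\beta(xy-yx) \bmod \mathfrak p_F$ defines an alternating form on the $\Bbbk_F$-space $V=\mathfrak J^1/\mathfrak H^1\cong J^1/H^1$. It is nondegenerate on the image $V^k$ of each $\mathfrak J^k$, and $\theta([1+x,1+y])=\psi\langle x,y\rangle$. ([11] 3.52; the formula is [3] 6.1, restricted from $A_K$.)

So $J^1$ has a unique irreducible representation $\eta$ containing $\theta$. As $\mathbf J/F^\times J^1$ is cyclic, the irreducible representations $\Lambda$ of $\mathbf J$ containing $\theta$ are the extensions of $\eta$. By (1.1.2), the irreducible representations of $G$ containing $\theta$ are the
$$\pi=\text{c-Ind}_{\mathbf J}^G\,\Lambda,\qquad\text{and}\qquad \pi^\theta=\Lambda. \tag{1.1.4}$$
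As $\beta$ and $\theta$ vary, these make up $\mathscr A^{\rm tr}(G)$ ([13]; [4] §2).

**1.2.** Until the end of section 2, assume $n=p^r$. Let $S$ be conjugation by $\varpi$. As an $S$-module, $\mathfrak p^k/\mathfrak p^{k+1}$ is isomorphic to $\mathfrak a/\mathfrak p$. Over $\Bbbk_K$, this has a basis of $n$ idempotents permuted cyclically by $S$. The minimal polynomial of $S$ is therefore $t^n-1=(t-1)^n$, and $S$ is a single Jordan block. It follows that every subquotient has exactly one $S$-stable subspace of each possible dimension.

Let $\mathscr U^k$ be the orthogonal complement of $V^{k+1}$ in $V^k$. It is nondegenerate and isomorphic to such a subquotient. Let $\mathscr L^k$ be its stable subspace of half dimension. The orthogonal of $\mathscr L^k$ in $\mathscr U^k$ is stable and of the same dimension, so it equals $\mathscr L^k$. Thus $\mathscr L=\bigoplus\mathscr L^k$ is the unique $S$-stable Lagrangian subspace of $V$ that is the sum of its intersections with the $\mathscr U^k$.

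Let $\mathfrak I^1$ be the inverse image of $\mathscr L$ in $\mathfrak J^1$, and put
$$I^1=1+\mathfrak I^1,\qquad \mathbf I=E^\times I^1.$$
These are the groups of [5] 1.4 and 2.2. By uniqueness, $\mathfrak I^1_K=\mathfrak I^1\otimes\mathfrak o_K$.

**Proposition.** *Let $\lambda$ be a character of $\mathbf I$ extending $\theta\in\mathscr C(\beta)$, and put $\vartheta=\lambda|I^1$.*

1. *The representation $\pi_G(\lambda)=\text{c-Ind}_{\mathbf I}^G\,\lambda$ lies in $\mathscr A^{\rm tr}(G)$.*
2. *If $\pi$ is irreducible and contains $\theta$, then $\pi^\vartheta$ is a line. One has $\pi\cong\pi_G(\lambda)$ if and only if $\mathbf I$ acts on this line by $\lambda$.*

*Proof.* Since $\mathscr L$ is Lagrangian, $\vartheta$ induces $\eta$ and occurs in it once. Since $\mathbf J=\mathbf IJ^1$ and $\mathbf I\cap J^1=I^1$, the representation $\mathrm{Ind}_{\mathbf I}^{\mathbf J}\lambda$ extends $\eta$. Now apply (1.1.4) and Frobenius reciprocity. ∎

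## 2. The standard form

In this section $p\neq2$. We define $\xi\odot\theta$ and show that the extensions to $K$ needed to state the theorem exist. The comparison in sections 3 and 4 is independent of this material.

**2.1.** For $0\le j<l$, choose a simple stratum $[\mathfrak a,l,j,\beta_j]$ equivalent to $[\mathfrak a,l,j,\beta]$ ([12] Théorème 2.2). Each $F[\beta_j]/F$ is totally ramified; put $e_j=n/[F[\beta_j]:F]$. Set $\beta_l=0$, with $H^k(0)=1+\mathfrak p^k$ and $\mathscr C(0)=\{1\}$. Call $j$ a *jump* if the critical exponent $k_0(\beta_{j-1},\mathfrak a)$ equals $-j$.

We recall how simple characters are built level by level ([6] 3.3.18–21; [13] Propositions 2.1, 2.2).

**(2.1.1)** If $2k>j$, then $H^k=H^k(\beta_j)$, and the sets $\mathscr C(\beta)$ and $\mathscr C(\beta_j)\psi_{\beta-\beta_j}$ have the same restrictions to $H^k$.

**(2.1.2)** Let $2k\le l$. Put $L=F[\beta_{2k-1}]$ and $e=e_{2k-1}$. Let $C$ be the centralizer of $L$ and $U^k_C=C\cap(1+\mathfrak p^k)$. Then $H^k/H^{k+1}=U^k_C/U^{k+1}_C$, and the reduced norm of $C$ maps this group onto
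$$Z_k=U_L^{\lceil k/e\rceil}\big/U_L^{\lceil (k+1)/e\rceil}.$$
The simple characters agreeing with a given $\theta$ on $H^{k+1}$ restrict on $H^k$ to precisely the twists of $\theta$ by characters of $Z_k$.

If $2k$ is a jump, then $e_{2k-1}$ divides $2k$ and, when $2k<l$, $e_{2k}$ does not ([6] 1.4.13, 2.2.8, 2.4.1). Applying (2.1.2) with $\beta_{2k}$ in place of $\beta$, we get:

**(2.1.3)** If $2k$ is a jump, an element of $\mathscr C(\beta_{2k})$ is determined on $H^k(\beta_{2k})$ by its restriction to $H^{k+1}$.

**2.2.** For a jump $2k$, write $\gamma=\beta_{2k}$ and let $I_k$ be the inverse image of $\mathscr L^k$ in $J^k$. A character $\theta\in\mathscr C(\beta)$ is *adapted* if, for each such jump, there is $\phi\in\mathscr C(\gamma)$ with
$$\theta=\phi\,\psi_{\beta-\gamma}\quad\text{on }H^k. \tag{$\mathrm A_k$}$$
In that case one puts ${}_I\theta=\theta$ on $H^1$ and
$${}_I\theta(1+x)=\phi(1+x)\,\psi_{\beta-\gamma}(1+x-x^2/2),\qquad 1+x\in I_k. \tag{2.2.1}$$

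We quote the following facts about the split group from [3] 8.1, 8.3 and 8.4, in the notation of [5].

**(2.2.2)** *Let $A$ be split. Then $H^k\subset I_k\subset H^k(\gamma)$, and condition $(\mathrm A_k)$ does not depend on the choice of $\gamma$. Adapted characters exist, and each simple character is adapted for some choice of $\beta$. If $\theta$ is adapted, (2.2.1) defines an $E^\times$-stable character ${}_I\theta$ of $I^1$, depending only on $\beta$ and $\theta$.*

The inclusions pass to any $A$ by intersection. Taking $\gamma\in A$, we also see that an adapted character over $K$ restricts to an adapted character over $F$.

**Lemma.** *Let $A$ be split and let $2k$ be a jump. Each $\theta\in\mathscr C(\beta)$ agrees on $H^{k+1}$ with an element of $\mathscr C(\beta)$ satisfying $(\mathrm A_k)$.*

*Proof.* Put $\alpha=\beta_{2k-1}$ and use the notation of (2.1.2). An $\mathfrak o_L$-basis of the lattice chain of $\mathfrak a$ identifies $A$ with $\mathrm{End}_F(L)\otimes\mathrm M_e(F)$, and we may choose $\gamma$ in the first factor ([6] 1.2, 1.4.13, 2.4.1). Write $\theta=\phi\psi_{\beta-\gamma}$ on $H^{k+1}$. Because adapted characters exist, $\psi_{\beta-\gamma}$ is a character of $H^k$. Hence
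$$\mu=\phi\,\psi_{\beta-\gamma}\,\theta^{-1}=\phi\cdot\psi_{\alpha-\gamma}\cdot(\theta\psi_{\alpha-\beta})^{-1}$$
is a character of $H^k/H^{k+1}$.

The odd number $e$ divides $k$, so this quotient is represented by diagonal matrices in $C=\mathrm M_e(L)$. Permutation matrices commute with $\alpha$ and $\gamma$, so they intertwine each of the three factors on the right, by (2.1.1) and [6] 3.3.2. Thus $\mu$ is symmetric in the diagonal entries and factors through the determinant. By (2.1.2), $\theta\mu$ is the restriction to $H^k$ of a simple character, as required. ∎

**2.3.** Now let $A$ be arbitrary. The next argument follows the plan of [5] 2.2.

**Proposition.** *Let $\theta\in\mathscr C(\beta)$ be adapted.*

1. *There is an adapted $\theta_K\in\mathscr C_K(\beta)$ extending $\theta$.*
2. *For any such $\theta_K$, the restriction of ${}_I\theta_K$ to $I^1$ is given by (2.2.1). So ${}_I\theta$ is a well-defined $E^\times$-stable character.*
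3. *Any character $\lambda$ of $\mathbf I$ extending $\theta$ is the restriction of a character $\lambda_K$ of $\mathbf I_K$ extending $\theta_K$. If $\lambda$ extends ${}_I\theta$, we may take $\lambda_K$ to extend ${}_I\theta_K$.*

*Proof.* By descending induction on $k$, we find $\theta_K\in\mathscr C_K(\beta)$ that extends $\theta|H^k$ and satisfies $(\mathrm A_i)$ for all jumps $2i\ge2k$. For $2k>l$, any simple extension of $\theta$ will do. Suppose $\theta_K$ serves for $k+1$. We modify it without changing it on $H_K^{k+1}$.

If $2k$ is not a jump, $\theta$ and $\theta_K$ differ on $H^k$ by a character of $Z_k$. This group embeds in its analogue over $K$, so we extend the character and twist $\theta_K$ by it, using (2.1.2).

If $2k$ is a jump, the lemma lets us assume $\theta_K=\phi_K\psi_{\beta-\gamma}$ on $H^k_K$, with $\phi_K\in\mathscr C_K(\gamma)$. Then $\phi_K$ and $\phi$ agree on $H^{k+1}$, hence on $H^k(\gamma)$ by (2.1.3). So $\theta_K$ extends $\theta|H^k$. This proves (1). For any adapted extension $\theta_K$, the same agreement of $\phi_K$ with $\phi$ proves (2).

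In (3), the quotient of $\lambda|I^1$ by ${}_I\theta$ is a character of $\mathscr L/(S-1)\mathscr L$. Extend it to the tensor product of this space with $\Bbbk_K$, trivially if it is trivial, and multiply by ${}_I\theta_K$. We get a $\varpi$-stable character of $I^1_K$ extending $\lambda|I^1$ and $\theta_K$. Finally, $\mathbf I_K=(\varpi^{\mathbb Z}\times\boldsymbol\mu_K)\ltimes I^1_K$, where $\boldsymbol\mu_K$ is the group of roots of unity in $K$ of order prime to $p$. It remains only to extend $\lambda$ from $\varpi^{\mathbb Z}\times\boldsymbol\mu_F$ to $\varpi^{\mathbb Z}\times\boldsymbol\mu_K$. ∎

For a character $\xi$ of $E^\times$ agreeing with $\theta$ on $U^1_E$, let $\xi\odot\theta$ be the character of $\mathbf I$ extending $\xi$ and ${}_I\theta$. By 1.2 Proposition, $\xi\mapsto\pi_G(\xi\odot\theta)$ is a bijection from the set of such $\xi$ to the set of elements of $\mathscr A^{\rm tr}(G)$ containing $\theta$.

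## 3. Orbits of prime elements

In this section and the next, $n$ and $p$ are arbitrary. Let $\mathfrak P$ be the radical of $\mathfrak a_K$. Fix a generator of $\mathrm{Gal}(K/F)$, and let $\sigma_A$, $\sigma_B$ denote its actions on $A_K$, $B_K$.

**3.1.** A *prime element* of $\mathfrak a$ is an element $g$ with $g\mathfrak a=\mathfrak p$. These form a compact open subset $P_{\mathfrak a}$ of $\mathbf K_{\mathfrak a}$, stable under conjugation by $\mathbf K_{\mathfrak a}$.

We recall that the reduced characteristic polynomial $\operatorname{ch}g$ of $g\in A$ is Eisenstein exactly when $g$ is a prime element of some minimal hereditary order. Such a $g$ normalizes no other minimal hereditary order. Indeed, $K^n$ is then a line over the field $K[g]$, and its $\mathfrak o_K[g]$-lattices form a single chain, whose order descends to $A$.

Every field extension of degree $n$ embeds in $A$, and minimal hereditary orders are conjugate. So $\operatorname{ch}$ maps $P_{\mathfrak a}$ onto the compact space $\mathscr E$ of Eisenstein polynomials of degree $n$ over $F$. By the Skolem–Noether theorem and the uniqueness of the order, its fibres are the $\mathbf K_{\mathfrak a}$-conjugacy classes.

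**3.2.** Let $\mathfrak i\subset\mathfrak P$ be an $\mathfrak o_K$-lattice closed under multiplication, so that $Q=1+\mathfrak i$ is a group.

**Lemma.** *Let $X$ be an orbit of $Q$ acting by conjugation on $\mathfrak a_K/\mathfrak P^s$. If $X$ is stable under $\sigma=\sigma_A$, then $\sigma$ has exactly $|X|^{1/N}$ fixed points in $X$.*

*Proof.* For $j\le s$, let $X_j$ be the image of $X$ modulo $\mathfrak P^j$. Thus $X_0$ is a point. For $g\in\mathfrak a_K$ representing a point of $X$, and $z\in\mathfrak i$, we have
$$(1+z)^{-1}g(1+z)-g=(1+z)^{-1}(gz-zg).$$
This lies in $\mathfrak P^j$ if and only if $gz-zg$ does, and it is then congruent to $gz-zg$ modulo $\mathfrak P^{j+1}$. The map $z\mapsto gz-zg$ is $\mathfrak o_K$-linear. So the fibre of $X_{j+1}\to X_j$ through $g$ is $g+W$, for a $\Bbbk_K$-subspace $W$ of $\mathfrak P^j/\mathfrak P^{j+1}$. As $Q$ permutes the fibres transitively, they all have the same dimension $d$.

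A fibre $g+W$ over a fixed point is $\sigma$-stable, and so is its space of differences $W$. Choose $\omega\in\mathfrak o_K$ of trace $1$. The point $\sum_{i=0}^{N-1}\sigma^i(\omega)\sigma^i(g)$ lies in the fibre and is fixed. By Galois descent for $W$, the fibre has $q^d$ fixed points. Therefore
$$|X_{j+1}|=q^{Nd}|X_j|,\qquad |X_{j+1}^\sigma|=q^d|X_j^\sigma|,$$
and the lemma follows by induction. ∎

**3.3.** Suppose given a $K$-isomorphism $A_K\cong B_K$ that carries a prime element $\varpi$ of $\mathfrak a$ to a prime element of $\mathfrak b$. We treat it as an identification. Then $\mathfrak a_K=\mathfrak b_K$, by 3.1. Assume that the lattice $\mathfrak i$ also satisfies
$$\varpi\in\mathfrak i,\qquad \varpi\mathfrak i\varpi^{-1}=\mathfrak i,\qquad \sigma_A(\mathfrak i)=\mathfrak i. \tag{3.3.1}$$
Give $Q\cap G$ and $Q\cap H$ their Haar measures of mass one.

**Proposition.** *The automorphisms $\sigma_A$ and $\sigma_B$ induce the same permutation of the $Q$-conjugacy classes in $\varpi Q$. If $f$ is a locally constant function on $\varpi Q$, invariant under conjugation by $Q$, then*
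$$\int_{Q\cap G}f(\varpi u)\,du=\int_{Q\cap H}f(\varpi u)\,du.$$

*Proof.* The automorphism $\sigma_B\sigma_A^{-1}$ is $K$-linear and fixes $\varpi$, so it is conjugation by some $y\in K[\varpi]^\times$. The maximal ideal $\varpi\mathfrak o_K[\varpi]$ lies in $\mathfrak i$, so $y\in K^\times Q\varpi^a$ for an integer $a$. For any $g\in\varpi Q$ we have $Q\varpi^a=Qg^a$. Hence $ygy^{-1}$ is $Q$-conjugate to $g$. This is the first assertion.

Choose $s$ so large that $\mathfrak P^s\subset\varpi\mathfrak i$ and $f$ factors through the image $Y$ of $\varpi Q$ in $\mathfrak a_K/\mathfrak P^s$. A $Q$-orbit $X$ in $Y$ is stable under both automorphisms or under neither. In the first case each has $|X|^{1/N}$ fixed points in $X$, by 3.2 Lemma applied to $A$ and to $B$. In the second case neither has any. So $f$ has the same mean on $Y^{\sigma_A}$ as on $Y^{\sigma_B}$.

The $\sigma_A$-fixed part of $\mathfrak a_K/\mathfrak P^s$ is $\mathfrak a/\mathfrak p^s$, so $Y^{\sigma_A}$ is the image of $\varpi(Q\cap G)$, and likewise for $B$. The two means are therefore the two integrals. ∎

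## 4. A trace identity

**4.1.** We first check that the character of $\pi$ is locally constant at all prime elements, including the inseparable ones.

**Lemma.** *Let $\pi\in\mathscr A^{\rm tr}(G)$. There is a locally constant function $\Phi_\pi$ on $\mathscr E$ such that the distribution character of $\pi$ is given on $P_{\mathfrak a}$ by $\Phi_\pi\circ\operatorname{ch}$.*

*Proof.* By (1.1.4), $\pi$ is compactly induced from a finite-dimensional representation $\Xi$ of $\mathbf K=\mathbf K_{\mathfrak a}$. So $\pi|\mathbf K$ is the direct sum of $\Xi$ and finite-dimensional representations induced from groups $\mathbf K\cap x\mathbf Kx^{-1}$ with $x\notin\mathbf K$. By 3.1, these groups do not meet $P_{\mathfrak a}$, so the induced characters vanish there. The character of $\pi$ on $P_{\mathfrak a}$ is thus $\operatorname{tr}\Xi$.

Again by 3.1, $\operatorname{tr}\Xi=\Phi_\pi\circ\operatorname{ch}$ for a function $\Phi_\pi$ on $\mathscr E$. This function takes finitely many values and has compact fibres, so it is locally constant. ∎

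**4.2.** Return to the situation of 3.3. Let $\vartheta$ be a smooth character of $Q$ fixed by $\varpi$. We use the same letter for its restrictions to $Q\cap G$ and $Q\cap H$.

**Theorem.** *Let $\pi\in\mathscr A^{\rm tr}(G)$ and $\rho\in\mathscr A^{\rm tr}(H)$. Suppose that $\operatorname{tr}\rho(h)=\epsilon\operatorname{tr}\pi(g)$ whenever $\operatorname{ch}g=\operatorname{ch}h$ is a separable Eisenstein polynomial. Then*
$$\operatorname{tr}\big(\rho(\varpi)\mid\rho^\vartheta\big)=\epsilon\operatorname{tr}\big(\pi(\varpi)\mid\pi^\vartheta\big).$$

*Proof.* Separable polynomials are dense in $\mathscr E$, so $\Phi_\rho=\epsilon\Phi_\pi$. The function $\Phi_\pi$ depends only on the coefficients modulo some power of $\mathfrak p_F$. It therefore extends to a locally constant function $\Phi$ on the monic polynomials of degree $n$ over $\mathfrak o_K$. Put
$$f(\varpi u)=\Phi(\operatorname{ch}\varpi u)\,\vartheta(u)^{-1},\qquad u\in Q.$$
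This is invariant under conjugation by $Q$, because $\varpi$ fixes $\vartheta$.

By 4.1 Lemma, the integral of $f(\varpi u)$ over $Q\cap G$ is the trace of
$$\pi(\varpi)\int_{Q\cap G}\vartheta(u)^{-1}\pi(u)\,du,$$
which is the trace of $\pi(\varpi)$ on $\pi^\vartheta$. In the same way, the integral over $Q\cap H$ is $\epsilon$ times the trace of $\rho(\varpi)$ on $\rho^\vartheta$. The two integrals are equal, by 3.3 Proposition. ∎

## 5. The correspondence

Take $\beta$ and $E$ as in 1.1. By 3.1, there is an $F$-embedding $\iota:E\to B$ with $\iota(E^\times)\subset\mathbf K_{\mathfrak b}$. Any such $\iota$ extends to a $K$-isomorphism $\iota_K:A_K\to B_K$, by the Skolem–Noether theorem. We choose one and use it as the identification in 3.3.

The stratum $[\mathfrak b,l,0,\iota\beta]$ is simple ([11] 2.25). By (1.1.1) and 1.2, its groups $H^1$, $I^1$, $J^1$ are the intersections of $H^1_K$, $I^1_K$, $J^1_K$ with $H$. The lattices $\mathfrak H^1_K$, $\mathfrak I^1_K$, $\mathfrak J^1_K$ are closed under multiplication and satisfy (3.3.1) for every prime element $\varpi$ of $E$. (The statements about $I^1$ and $\mathfrak I^1$ require $n=p^r$.)

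**5.1.** In 5.1–5.3, we assume $n=p^r$ and $p\ne2$. Thus $\epsilon=1$.

Let $\pi=\pi_G(\lambda)$, where $\lambda|H^1$ is an adapted simple character. Extend $\lambda$ to a character $\lambda_K$ of $\mathbf I_K$ whose restriction to $H^1_K$ is simple and adapted, as 2.3 Proposition allows. Let $\lambda'$ be the restriction of $\lambda_K$ to the group $\mathbf I$ attached to $\iota\beta$ in $H$. The representation $\pi'=\pi_H(\lambda')$ is called a *parametric transfer* of $\pi$.

**Theorem.** *Let $\pi'$ be any parametric transfer of $\pi$.*

1. *We have $\pi'=T\pi$.*
2. *Let $\rho\in\mathscr A^{\rm tr}(H)$. If $\operatorname{tr}\rho(h)=\operatorname{tr}\pi(g)$ whenever $\operatorname{ch}g=\operatorname{ch}h$ is a separable Eisenstein polynomial, then $\rho=\pi'$.*

*Proof.* By (JL), part (1) is the case $\rho=T\pi$ of part (2). Apply 4.2 Theorem with $Q=I^1_K$ and $\vartheta=\lambda_K|Q$. By 1.2 Proposition, $\pi^\vartheta$ is a line on which $\mathbf I$ acts by $\lambda$. So
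$$\operatorname{tr}\big(\rho(\varpi)\mid\rho^\vartheta\big)=\lambda(\varpi)=\lambda'(\varpi)\ne0$$
for every prime element $\varpi$ of $E$. Hence $\rho^\vartheta\ne0$, and $\rho$ contains the simple character underlying $\lambda'$. By 1.2 Proposition, $\rho^\vartheta$ is a line, so $\varpi$ acts on it by $\lambda'(\varpi)$. The prime elements generate $E^\times$. Thus $\rho^\vartheta$ affords $\lambda'$, and $\rho=\pi_H(\lambda')$. ∎

The elements $g$ in (2) belong to the set $G^{\rm wr}_{\rm reg}$ of [5] 5.1, so (2) implies the characterization of $T\pi$ given in [5] 6.1.

**5.2.** Let $\theta\in\mathscr C(\beta)$ be adapted and let $\theta_K$ be any adapted extension of it. Let $\tau$ be the restriction of $\theta_K\circ\iota_K^{-1}$ to $H^1(\iota\beta)\subset H$. It is adapted, by 2.2.

**Theorem.** *For every character $\xi$ of $E^\times$ agreeing with $\theta$ on $U^1_E$,*
$$T\,\pi_G(\xi\odot\theta)=\pi_H\big((\xi\circ\iota^{-1})\odot\tau\big).$$

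*Proof.* By 2.3 Proposition (3), we may choose $\lambda_K$ extending both $\xi\odot\theta$ and ${}_I\theta_K$. Then $\lambda'$ extends $\xi\circ\iota^{-1}$. It also extends ${}_I\tau$, by 2.3 Proposition (2) applied in $B$. Now use 5.1 Theorem. ∎

**5.3.** These theorems account for all of $\mathscr A^{\rm tr}(G)$.

**Corollary.** *Every $\pi\in\mathscr A^{\rm tr}(G)$ has the form $\pi_G(\xi\odot\theta)$, and so has a parametric transfer. Simple characters contained in $\pi$ and in $T\pi$ are endo-equivalent.*

*Proof.* For $\mathrm{GL}_n(F)$, the first assertion follows from (2.2.2) and the end of 2.3. For general $G$, it then follows from 5.2 Theorem, applied to the bijection $\mathscr A^{\rm tr}(\mathrm{GL}_n(F))\to\mathscr A^{\rm tr}(G)$.

The representations $\pi$ and $T\pi$ contain $\theta$ and $\tau$. These are restrictions of a single simple character over $K$, so they are endo-equivalent ([11] 3.3; [2] Theorem 1.13, Remark 6.9). The endo-class of a simple character in a representation depends only on the representation ([2] §9). ∎

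**5.4.** We end with a complement that is not needed above. Let $n$ and $p$ be arbitrary. Take any $\theta\in\mathscr C(\beta)$ and any simple extension $\theta_K$, and let $\tau$ be the restriction of $\theta_K$ to $H^1_K\cap H$.

**Proposition.** *Let $\pi\in\mathscr A^{\rm tr}(G)$ contain $\theta$, and put $\rho=T\pi$. Every $g\in\varpi J^1$ is $J^1_K$-conjugate to an element $h$ of $H$, and for any such $h$,*
$$\operatorname{tr}\big(\rho(h)\mid\rho^\tau\big)=\epsilon\operatorname{tr}\big(\pi(g)\mid\pi^\theta\big).$$
*In particular, $\rho$ contains $\tau$. This identity and the central character determine $\rho$.*

*Proof.* The $J^1_K$-class of $g$ is stable under $\sigma_A$, hence under $\sigma_B$ by 3.3 Proposition. By 3.2 Lemma, it has a $\sigma_B$-fixed point modulo each $\mathfrak P^s$. Being compact, it contains an element $h=x^{-1}gx$ of $H$, with $x\in J^1_K$.

Alter the identification $A_K=B_K$ by $x$, so that $g$ corresponds to $h$. This does not change $\tau$, since $x$ fixes $\theta_K$. By (1.1.1) and (1.1.2), $g$ lies in $\mathfrak H^1_K$, normalizes it and fixes $\theta_K$. The identity is therefore 4.2 Theorem, applied to the prime element $g$ and the character $\theta_K$ of $Q=H^1_K$.

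Since $J^1$ acts irreducibly on $\pi^\theta$, the operators $\pi(g)$, $g\in\varpi J^1$, span its endomorphism algebra. So the right side is nonzero for some $g$, and $\rho^\tau\ne0$. By 1.1, two candidates for $\rho^\tau$ with the same central character differ by a character of the cyclic group $\mathbf J/F^\times J^1$, formed in $H$. That group is generated by $h$, so one nonzero trace determines $\rho^\tau$, and hence $\rho$. ∎
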